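\documentclass[prd,preprint,nofootinbib,11pt]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\renewcommand{\d}{{\rm d}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\hg}{{\hat g}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cX}{{\cal X}}
\newcommand{\LA}{\left\langle}
\newcommand{\RA}{\right\rangle}

\begin{document}

\title{M\"obius invariance and the shift of the KPZ barrier\\
in higher-derivative Liouville theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
I study two-dimensional gravity with arbitrary higher-derivative terms that are local in the
conformal gauge. To all orders in the loop expansion they change the critical indices only
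through a shift $d\to d-6K$, where $K$ is the response to a constant Weyl gauge field.
I show that $K$ vanishes for every M\"obius-invariant action, which solves this class exactly.
Otherwise $K$ is in general not universal. For the most general four-derivative action I find
its exact dependence on the cutoff and compute it through two loops. The result differs from
the solution previously proposed as exact, and it allows real indices in any dimension.
The emergent action of the Nambu-Goto string is M\"obius invariant once a coefficient in its
conformal anomaly is corrected, so its barrier stays at $d=1$.
\end{abstract}

\maketitle

\section{Introduction}

The string susceptibility found by Knizhnik-Polyakov-Zamolodchikov (KPZ)~\cite{KPZ} and
David-Distler-Kawai (DDK)~\cite{Dav88,DK89} is complex in $1<d<25$ target-space dimensions.
This Letter asks which higher-derivative terms in the action for the worldsheet metric can move
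the $d=1$ barrier, and by how much. I consider
\be
\cS[g]=\frac1{16\pi}\int\sqrt g\left[-\frac1{b_0^2}R\frac1\Delta R+\mu+\cL(g,V)\right],
\qquad V_a=-\p_a\frac1\Delta R,\qquad b_0^2=\frac6{26-d}.
\label{S}
\ee
Here $\cL$ is any scalar polynomial in $R$, $V_a$ and their covariant derivatives whose terms
have at least four derivatives, $V_a$ being counted as one. The most general four-derivative
choice is
\be
\cL_4=\frac1t\left[R^2+G\,RV^2+H\,(V^2)^2\right],\qquad \frac1t=\frac\eps{b_0^2}.
\label{L4}
\ee
It is convenient to write the susceptibility at genus $h$ as
\be
\gamma_{\rm str}=2+\frac{h-1}2\left(\kappa+\sqrt{\kappa(\kappa-4)}\right),
\qquad \kappa=\frac{25-d}6+K,
\label{gamma}
\ee
so that KPZ-DDK corresponds to $K=0$.

The action~\rf{L4} with $H=0$ was introduced by Makeenko~\cite{Mak21} as the one emerging from
the Nambu-Goto string. He obtained $K=-G$ at one loop, after a logarithmic divergence was
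removed~\cite{Mak22,Mak22c}. In Ref.~\cite{Mak23} he argued by the method of singular products
that
\be
K=-G\,(1+\tilde b^2),\qquad \kappa=(\tilde b+1/\tilde b)^2
\label{old}
\ee
is exact. He then derived $G=-1/3$ for the Nambu-Goto string, which would put the barrier at
$15-4\sqrt6$ and relate $d=4$ to the $(4,3)$ minimal model~\cite{Mak24}. The present state of
this program is reviewed in Ref.~\cite{Mak26}. Terms with more derivatives were argued not to
matter for the Polyakov string~\cite{Mak21,Mak23b}. Whether this universality holds for
$G\neq0$ was left open in Refs.~\cite{Mak23,Mak24}.

My goal is to treat the whole class~\rf{S} and to settle this question. The results are as follows.
\begin{enumerate}
\item Equation~\rf{gamma} holds for every $\cL$, with $K$ given by the response
formula~\rf{Kubo}.
\item $K=0$ to all loops if the flat-space action is invariant under M\"obius transformations.
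For~\rf{L4} this is the case precisely when
\be
\nu\equiv G-4H
\label{nu}
\ee
vanishes.
\item For $\nu\neq0$ the universality fails. A six-derivative term changes $K$ already at one loop.
\item For the action~\rf{L4} with a covariant cutoff $\Lambda\to\infty$,
\be
\kappa-2\nu\log\kappa+\frac{\nu w}\kappa+{\cal O}(\kappa^{-2})
=\frac{25-d}6-2\nu\log\frac{\Lambda^2}t .
\label{main}
\ee
The left-hand side depends only on $\kappa$, $G$ and $H$ to all orders, and
\be
w=\frac{49}3-6I+(3I-8)\,G+2G^2-\frac{4\pi^2}3H,\qquad
I=\frac4{\sqrt3}\sum_{n\geq1}\frac{\sin(\pi n/3)}{n^2}=2.3439\ldots
\label{w}
\ee
This replaces \eq{old}.
\item The Nambu-Goto string has $K=0$ in the phase considered in Ref.~\cite{Mak24}.
\end{enumerate}
The derivations use power counting, the decoupling of massive modes and Ward identities.
They hold order by order in the loop expansion, whose parameter is $1/\kappa$.

\section{Background independence\label{s:back}}

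In the conformal gauge $g_{ab}=\hg_{ab}\e^\vp$ we have
\be
V_a=\p_a\vp+A_a,\qquad A_a=-\p_a\frac1{\hat\Delta}\hat R .
\label{A}
\ee
The first term in \eq{S} stands for the Liouville action together with the matter and ghost
fields in the background $\hg_{ab}$. All the remaining nonlocality resides in $A_a$.
I therefore treat $A_a$ as an independent curl-free source, which makes the theory local, and
substitute its value~\rf{A} at the end. Both $g_{ab}$ and $V_a$ are unchanged under
\be
\hg_{ab}\to\e^\sigma\hg_{ab},\qquad \vp\to\vp-\sigma,\qquad A_a\to A_a+\p_a\sigma .
\label{Weyl}
\ee
Thus $A_a$ is a Weyl gauge field. The link between such a field and conformal invariance of
classical actions is explained in Ref.~\cite{IOSW}.

In a flat background I write $\Box=\p_a\p_a=4\p\bp$. A term of $\sqrt g\,\cL$ with $2n$
derivatives is then $\e^{(1-n)\vp}$ times a polynomial in $A_a$ and in derivatives of $\vp$ and
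$A_a$. Using $\nabla^aV_a=-R$ and integrating by parts, we find
\be
\int\!\sqrt g\,\nabla_aV_b\nabla^aV^b=\int\!\sqrt g\left(R^2-\tfrac12RV^2\right),\qquad
\int\!\sqrt g\,V^aV^b\nabla_aV_b=\tfrac12\int\!\sqrt g\,RV^2 ,
\label{parts}
\ee
which reduces every four-derivative action to~\rf{L4}. The three terms there are independent,
because they start with nonvanishing vertices of order $\vp^2$, $\vp^3$ and $\vp^4$.
The last one is absent from Refs.~\cite{Mak23,Mak24,Mak26}.

The regularization has to respect~\rf{Weyl}. I add to $\cL$ a term $R(-\Delta)^{N-2}R$ with more
derivatives than any other, and remove the remaining one-loop divergences by Pauli-Villars
scalars whose kinetic operator is the second variation of the action~\cite{Sla77}.
If the propagator falls off as $p^{-2N}$, an $l$-loop diagram whose vertices have $2n_i$
derivatives has the degree of divergence
\be
\omega=2-2(N-1)(l-1)-2\sum_i(N-n_i).
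\label{omega}
\ee
Each external derivative or factor of $A_a$ lowers the degree by one. A two-derivative
counterterm can therefore come only from one-loop diagrams with all $n_i=N$. If these vertices
do not contain $V_a$, no counterterm $V^2$ is needed and none is added. Adding one would amount
to changing $d$ by hand.

Finally, I assume that the quadratic part of the action is positive, and I tune $\mu$ so that
the effective potential, which is proportional to $\e^\vp$, vanishes. The propagator then has a
single massless pole. All other modes have masses of order $\eps^{-1/2}$ or larger.

\section{The method of constant source\label{s:method}}

At large distances the massive modes decouple, leaving a local effective action for one scalar
$\phi$. It is constrained by~\rf{Weyl}, as in DDK and in the matching of Weyl anomalies by a
dilaton~\cite{ST11,Kom11,Nak11}. After a field redefinition the kinetic term is free, and the
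terms with two derivatives are
\be
\cS_{\rm eff}=\frac1{16\pi}\int\!\sqrt\hg\left[\kappa\,(\p_a\phi)^2+2\hat R\,u_1(\phi)
+2A^a\p_au_2(\phi)+A^2u_3(\phi)\right].
\label{Seff}
\ee
Terms with more derivatives are irrelevant. The transformation~\rf{Weyl} must preserve the
kinetic term, so it shifts $\phi$. I normalize $\phi$ by $\delta\phi=-\sigma$.

For constant $\sigma$, a function $u(\phi)$ changes by $-\sigma(u'-u''/\kappa)$, where the
second term comes from the change of the cutoff in self-contractions. Invariance requires
$u'-u''/\kappa$ to vanish for $u_3$ and to be constant for $u_1$ and $u_2$. The homogeneous
solution $\e^{\kappa\phi}$ cannot appear in the expansion in $1/\kappa$. Hence, up to total
derivatives,
\be
u_1=\kappa_1\phi,\qquad u_2=\kappa_2\phi,\qquad u_3=K
\ee
with constant coefficients. The same argument gives $\vp=\phi+{\rm const}$ at large distances.
So $\kappa$ is fixed by the pole $8\pi/(\kappa p^2)$ of the exact propagator of $\vp$.

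Now let $\sigma$ vary. The measures of $\phi$, matter and ghosts add
$\frac{25-d}{48\pi}\int\sqrt\hg\,\sigma\hat R$ to the variation of the action. The total is
\be
\frac1{8\pi}\int\!\sqrt\hg\left[(\kappa_1+\kappa_2-\kappa)\,\p^a\phi\,\p_a\sigma
+(K-\kappa_2)A^a\p_a\sigma+\Big(\frac{25-d}6-\kappa_1\Big)\sigma\hat R\right].
\ee
It has to vanish, which gives
\be
\kappa_1=\frac{25-d}6,\qquad \kappa_2=K,\qquad \kappa=\frac{25-d}6+K .
\label{match}
\ee

For the value~\rf{A} of the source we have $\hat\nabla^aA_a=-\hat R$. The $\phi$-dependent part
of~\rf{Seff} then becomes the Liouville action $\frac\kappa{16\pi}\int\sqrt\hg\,
[(\p_a\phi)^2+2\hat R\phi]$. The area is represented by $\e^{\alpha\phi}$ with
$\alpha-\alpha^2/\kappa=1$, and the DDK scaling argument yields
$\gamma_{\rm str}=2+(h-1)\kappa/\alpha$. This is \eq{gamma}.%
\footnote{For $h\neq1$ the operator $1/\Delta$ needs a prescription for its zero mode. As in
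Ref.~\cite{Mak23}, I take $\gamma_{\rm str}$ from the scaling argument. All results below are
statements about $\kappa$, which is defined on the torus.}
In the notation of Ref.~\cite{Mak23}, $\kappa=q^2/b^2$ and the addition to the central charge
is $-6K$.

The advantage of an independent source is that $K$ can be measured in flat space. Take a flat
torus of large area $\Omega$, fix the zero mode of $\vp$, and set $A_a=v_a={\rm const}$.
The term with $u_2$ integrates to zero, so the free energy is $\Omega Kv_a^2/16\pi+\ldots\,$.
With $v\equiv v_z$ and $v_a^2=4v\bar v$, we differentiate the original path integral to find
\be
K=\lim_{\Omega\to\infty}\frac{4\pi}\Omega
\left[\LA\frac{\p^2\cS}{\p v\,\p\bar v}\RA
-\LA\frac{\p\cS}{\p v}\,\frac{\p\cS}{\p\bar v}\RA_{\rm conn}\right]_{v=\bar v=0}.
\label{Kubo}
\ee
This is the analogue of the helicity modulus of a superfluid~\cite{FBJ}. The derivation of
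Eqs.~\rf{match} and \rf{Kubo} is unchanged if further massive fields are present.

\section{Exact solution for M\"obius-invariant actions\label{s:Mob}}

The flat-space action at $A_a=0$ is always invariant under translations, rotations and
dilatations. It is M\"obius invariant if, in addition, the Lagrangian changes by a total
derivative under
\be
\delta\vp=2z+z^2\p\vp,\qquad \bar\delta\vp=2\bar z+\bar z^2\bp\vp .
\label{special}
\ee
I now show that in this case
\be
K=0\qquad\hbox{to all orders.}
\label{K0}
\ee

The transformations~\rf{special} preserve the power of $\e^\vp$, so it suffices to consider the
terms of $\cL$ with a given number $2n\geq4$ of derivatives. A constant source can be removed
locally by a conformal map. In the coordinate $\zeta=(1-\e^{-vz})/v$ we have
\be
\e^\vp|\d z|^2=\e^\chi|\d\zeta|^2,\qquad V_a=\p_a\chi,\qquad \chi=\vp+vz+\bar v\bar z .
\ee
The Lagrangian of $\vp(z)$ with the source is thus the Lagrangian of $\chi(\zeta)$ without it.
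Since $z=\zeta+v\zeta^2/2+{\cal O}(v^2)$,
\be
\chi(\zeta)=\Big(\vp+\frac v2\,\delta\vp+\frac{\bar v}2\,\bar\delta\vp
+\frac{v\bar v}4\,\delta\bar\delta\vp\Big)(\zeta)+{\cal O}(v^2,\bar v^2).
\ee
Up to total derivatives, the coefficients of $v$, $\bar v$ and $v\bar v$ in the Lagrangian are
therefore proportional to its variations under $\delta$, $\bar\delta$ and $\delta\bar\delta$.
By assumption these are total derivatives too.

Let $P$ be one of the three coefficients. We have shown that $\delta(\int\! P)/\delta\vp=0$.
On the other hand, $P$ is $\e^{(1-n)\vp}$ times a polynomial in derivatives of $\vp$, with no
explicit dependence on $z$. A constant shift of $\vp$ on the torus gives
\be
(1-n)\int P=\int\d^2z\,\frac\delta{\delta\vp(z)}\int P=0 ,
\ee
so $\int P=0$ for $n\geq2$. All three derivatives of $\cS$ in \eq{Kubo} thus vanish for every
configuration of $\vp$. The same is true of the regulators: the term $R(-\Delta)^{N-2}R$ does
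not contain the source, and the Pauli-Villars action is the second variation of $\cS$.
This proves \eq{K0}.

The class is large. It includes all polynomials in $R$, in the Schwarzian
\be
t_{zz}=\nabla_zV_z+\tfrac12V_z^2=\p^2\vp-\tfrac12(\p\vp)^2+\tfrac12v^2,
\label{Schw}
\ee
in its conjugate, and in their covariant derivatives. For these the absence of the terms $v$,
$\bar v$ and $v\bar v$ is evident from \eq{Schw}. Polynomials without $t_{zz}$ give the
universality for the Polyakov string studied in Refs.~\cite{Mak21,Mak23b}. At four derivatives
\eq{parts} yields
\be
16\int\e^{-\vp}\left|\p^2\vp-s(\p\vp)^2\right|^2
=\int\!\sqrt g\left[R^2+(3-4s)RV^2+(1-s)^2(V^2)^2\right].
\label{sfam}
\ee
The Schwarzian has $s=1/2$, so the action~\rf{L4} is M\"obius invariant on the line $G=4H$.

\section{Computation of the shift}

I now consider the action~\rf{L4} with $R^2$ replaced by $RF(-\eps\Delta)R$, where $F$ is a
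nonconstant polynomial with $F(0)=1$. This includes the regulator. We substitute
$V_a=\p_a\vp+v_a$ and use
\be
\int\e^{-\vp}\Box\vp=\int\e^{-\vp}(\p_a\vp)^2,\qquad
\int\e^{-\vp}\Box\vp\,\p_a\vp=\frac12\int j_a,\qquad
j_a\equiv\e^{-\vp}(\p_b\vp)^2\p_a\vp .
\ee
Apart from terms traceless in $v_av_b$ or of higher order, the source enters as
\be
-\frac\nu{16\pi t}\int\left[v_aj_a+v_a^2\,\e^{-\vp}(\p_b\vp)^2\right].
\ee
Equation~\rf{Kubo} becomes
\be
K=-\frac\nu t\LA\e^{-\vp}(\p_a\vp)^2\RA
-\frac{\nu^2}{64\pi t^2}\int\d^2x\LA j_a(x)j_a(0)\RA .
\label{K4}
\ee

\subsection{One loop}

The propagator is $8\pi b_0^2/[p^2f(\eps p^2)]$ with $f(y)=1+yF(y)$. Only the first term
in~\rf{K4} contributes at one loop, and
\be
K=-2\nu\int_0^\infty\frac{\d y}{f(y)}+{\cal O}(b_0^2).
\label{K1}
\ee
The integral converges and is positive. In this family $K$ therefore vanishes only on the
M\"obius-invariant line $\nu=0$. For the six-derivative action $F=1+ay$ we obtain
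\be
K=-\frac{2\nu}{\sqrt{1-4a}}\log\frac{1+\sqrt{1-4a}}{1-\sqrt{1-4a}}+{\cal O}(b_0^2).
\label{K6}
\ee
At fixed $G$ and $H$, the ratio $-K/\nu$ takes every positive value as $a$ runs from $0$ to
$\infty$. Hence {\em there is no universality for $\nu\neq0$}. The term $R\Delta R$, which has
no effect for the Polyakov string, changes the critical indices.

Equation~\rf{K1} can be checked without the source, by computing the pole of the propagator.
Set $\eps=1$ and $x=p^2$, and write the inverse propagator as
$xf(x)/8\pi b_0^2+\Pi(x)/4\pi$, so that $\kappa$ is changed by $2\Pi'(0)$. For a loop momentum
$k$ with $y=k^2$ and for small $p$, the cubic vertex is $-y^2f'(y)+2G(p\times k)^2$.
The $G$-dependent part of the bubble is then $Gx\int\d y\,yf'/f^2=Gx\int\d y/f$.
The quartic vertices add $(4H-2G)\,x\int\d y/f$. The sum reproduces~\rf{K1}.

\subsection{Dependence on the cutoff}

The four-derivative theory is the limit $\Lambda\to\infty$ of the one with
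$RF R=R(1-\Delta/\Lambda^2)R$. Let us expand about the exact kinetic term, so that the massive
mode has $m^2=\kappa t$ and $a=m^2/\Lambda^2$. Equation~\rf{K6} tends to
$-2\nu\log(\Lambda^2/m^2)$. By \eq{omega} with $N=2$, no diagram with two or more loops has an
overall divergence proportional to $V^2$. Consequently
\be
K=-2\nu\log\frac{\Lambda^2}{\kappa t}-\nu\,W(\kappa,G,H),\qquad
W=\frac w\kappa+{\cal O}(\kappa^{-2}),
\label{KW}
\ee
where $W$ is finite and independent of $\Lambda$ at every order. Together with \eq{match}, this
gives the form of \eq{main}. The coefficient of the logarithm is one-loop exact.

The same logarithm was found in the renormalization of $1/b^2$ in Refs.~\cite{Mak22,Mak26}.
There it cancels in $q^2/b^2$, because only half of it appears in $q/b^2$. However, the exact
law $\delta\vp=-\sigma$ fixes $q=1$, so the two logarithms have to be equal. In
Appendix~\ref{appB} I confirm this directly from the energy-momentum tensor of
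Ref.~\cite{Mak23}.

\subsection{Two loops}

As $\Lambda\to\infty$, the two-loop diagrams can be computed with the four-derivative vertices.
The regulators survive only as local terms in divergent one-loop subdiagrams. There are three
such terms, and each is fixed by a condition that does not refer to the regulator:
\begin{itemize}
\item[(i)] $\Pi(0)=0$, by the tuning of $\mu$;
\item[(ii)] $\Pi'(0)=0$, because $\kappa$ is exact;
\item[(iii)] the vertex $v_a^2\vp^2$ vanishes at zero momenta, because~\rf{K1} does not depend
on the zero mode of $\vp$.
\end{itemize}

I set $m=1$ and $\hbar=8\pi/\kappa$. The propagator is $\hbar D$ with
\be
D(x)=\frac1{x+\eta}-\frac1{x+1},\qquad L=\int_0^\infty\!\d x\,D=\log\frac1\eta ,
\ee
where $\eta\to0$ is an infrared cutoff. For $p_1+p_2+p_3=0$, let $x_i=p_i^2$, $x=x_1$ and
$D_i=D(x_i)$, and let $e_1,e_2,e_3$ be the elementary symmetric polynomials in the $x_i$.
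The cubic vertex of $\hbar\cS$ is
\be
U=-e_2-\frac G2\,Q,\qquad Q=e_1^2-4e_2=-4(p_1\times p_2)^2 .
\ee
Curly brackets will denote the integral $\int\d^2p_2/\pi$. The self-energy is
\be
\Pi(x)=\tfrac12Lx^2-\tfrac12\{U^2D_2D_3\}+a_0+a_1x .
\label{Pi}
\ee
Its first term is the tadpole $\LA\vp^2\RA(\Box\vp)^2$. The other tadpoles, including all those
with $H$, are absorbed in $a_0$ and $a_1$, which are fixed by (i) and (ii).

We expand $\e^{-\vp}$ to second order in the first average in~\rf{K4}, and use
$-\LA\vp(\p_a\vp)^2\RA=\frac12\LA\vp^2\Box\vp\RA$. The two-loop part of the average is
$(\hbar/4\pi)^2\cX$ with
\be
\cX=\int_0^\infty\d x\left[-\frac{\Pi(x)}{x(1+x)^2}+\frac{\{UD_2D_3\}}{2(1+x)}
+\frac L{2(1+x)}\right].
\label{Xdef}
\ee
The integrands are given in Appendix~\ref{appA}. The terms proportional to $L$ combine into
\be
L\int_0^\infty\d x\left[\frac1{2(1+x)^2}-\frac x{(1+x)^3}\right]=0 .
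\ee
Thus $\cX$ is infrared finite and (iii) holds with no further subtraction. The remaining
integrals converge separately. Using \eq{five}, we find
\be
\cX=\frac{49}{12}-\frac32I+\left(\frac34I-2-\frac{\pi^2}{12}\right)G+\frac12G^2 .
\label{X}
\ee
An independent computation at $G=1$, in other variables, is given in Appendix~\ref{appB}.

The second average in~\rf{K4} starts with a convergent sunset diagram. The vertex of $j_a$ is
$2(p_{1a}\,p_2\!\cdot\!p_3+\hbox{cyclic})$ up to a phase, and its square is $4(9e_3+e_1Q)$.
Equation~\rf{five} then gives
\be
\int\d^2x\LA j_a(x)j_a(0)\RA=\frac{2\hbar^3}{3(4\pi)^2}\int_0^\infty\!\d x\,
\{(9e_3+e_1Q)D_1D_2D_3\}
=\frac{2\hbar^3}{3(4\pi)^2}\left[9I+\pi^2-9I\right]=\frac{\hbar^3}{24}.
\ee
Substituting both averages in \eq{K4}, with $t=1/\kappa$, we arrive at
\be
w=4\cX+\frac{\pi^2}3\,\nu ,
\ee
which is \eq{w}.

\section{The barrier for the four-derivative action}

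Let us compare \eq{KW} with \eq{old} at $H=0$. The one-loop value $K=-G$ can always be arranged,
by subtracting a multiple of $R\frac1\Delta R$ along with the logarithm. The next order is then
a prediction. Equation~\rf{old} has $K=-G-G/\kappa+\ldots$, that is $w=1$, whereas
\be
w\big|_{H=0}=2.270-0.968\,G+2G^2>2\qquad\hbox{for all real }G .
\ee
This comparison holds $m^2$ fixed, as in Ref.~\cite{Mak23}. Holding the bare $\eps$ fixed
instead adds $\frac13+2G$ to $w$, and the sum again exceeds 2. So \eq{old} is not exact for any
$G\neq0$. It could be restored only by a subtraction that depends on $d$, and it would then be a
definition of $d$.

The qualitative conclusion of Ref.~\cite{Mak23}, that the $G$-term moves the barrier, survives
in a stronger form. Take $\nu<0$, for example $H=0$ and $-1\leq G<0$, where the action is
positive by \eq{sfam} with $s=1$. At fixed $d$ and $t>0$, \eq{main} has the solution
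\be
\kappa=2|\nu|\log\frac{\Lambda^2}t+{\cal O}\Big(\log\log\frac{\Lambda^2}t\Big),
\qquad \Lambda\to\infty .
\ee
It is large, so the loop expansion is under control, and $m^2=\kappa t\ll\Lambda^2$ as assumed.
The indices~\rf{gamma} are therefore real {\em in any dimension} $d$ once $\Lambda^2/t$ is large
enough. By contrast, \eq{old} cannot move the lower barrier beyond $d=19$~\cite{Mak24}.

The mechanism is that fluctuations of the $G$-term generate the action $-R\frac1\Delta R$ with a
positive coefficient. The stiffness of a hexatic membrane enters in the same
way~\cite{DGP87,GK90}. If the cutoff is removed at finite $\kappa$, a counterterm is needed and
$\kappa$ becomes a free parameter.

\section{The Nambu-Goto string and minimal models}

Since the effective action is Liouville's, its degenerate operators have the Kac dimensions for
the central charge
\be
c=1+6\kappa=26-d+6K .
\ee
The $(4,3)$ model of Ref.~\cite{Mak24} has $\kappa=49/12$ and needs $K=7/12$ in $d=4$.
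Let us find $K$ for the Nambu-Goto string. Its action is proportional to
\be
\int\left[\sqrt g+\tfrac12\lambda^{ab}\left(\p_aX\cdot\p_bX-g_{ab}\right)\right].
\label{NG}
\ee
As in Ref.~\cite{Mak24}, I expand about $\lambda^{ab}=\bar\lambda\sqrt g\,g^{ab}$ and assume that
the fluctuations of $\lambda^{ab}$ are massive. Rescaling $X$ and the cutoff, we can set
$\bar\lambda=1$. The integral over $X$ with a proper-time cutoff $\tau$ gives
\be
\cS_X=-\frac d2\int_\tau^\infty\frac{\d\tau'}{\tau'}\,{\rm tr}\,\e^{-\tau'{\cal O}},\qquad
{\cal O}=-\frac1{\sqrt g}\,\p_a\lambda^{ab}\p_b .
\ee
The terms of order $\tau^n$ with $n\neq0$ are integrated heat-kernel coefficients~\cite{Vas03}.
They are local in $g_{ab}$ and $\lambda^{ab}$ and do not contain $V_a$. The same holds for the
ghost determinant. Only the order $\tau^0$ needs attention.

In Ref.~\cite{Mak24} this order is kept linear in the fluctuation of $\lambda^{ab}$. The trace
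part of the fluctuation couples to $R$. For the traceless part, put
$\lambda^{ab}=\delta^{ab}+\tilde\lambda^{ab}$, so that $\det\lambda^{ab}=1$ to first order.
Then $-{\cal O}$ is the Laplacian of the metric $\e^\vp(\lambda^{-1})_{ab}$. The dependence of
$\cS_X$ on $\vp$ is hence the ordinary Liouville action in the background
$(\lambda^{-1})_{ab}$, whose curvature is $-\p_a\p_b\tilde\lambda^{ab}$:
\be
-\frac d{96\pi}\int\left[\lambda^{ab}\p_a\vp\p_b\vp-2\vp\,\p_a\p_b\tilde\lambda^{ab}\right]
=-\frac d{96\pi}\int(\p_a\vp)^2
+\frac d{48\pi}\int\tilde\lambda^{ab}\left(\p_a\p_b\vp-\tfrac12\p_a\vp\p_b\vp\right).
\label{anom}
\ee
We see that $\tilde\lambda^{zz}$ couples to the Schwarzian~\rf{Schw}.

References~\cite{Mak24,Mak26} have instead $\nabla\p\vp=\p^2\vp-(\p\vp)^2$, which agrees
with~\rf{anom} only at first order in $\vp$. Eliminating $\tilde\lambda^{ab}$ at its saddle
point produces the term~\rf{sfam}. If that term accounts for a fraction $r$ of the coefficient
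of $R^2$, then
\be
G=r(3-4s),\qquad H=r(1-s)^2,\qquad \nu=-r(2s-1)^2 .
\ee
The value $G=-1/3$, $H=0$ of Ref.~\cite{Mak24} corresponds to $r=1/3$ and $s=1$.
The correct $s=1/2$ gives $\nu=0$ for any $r$.

The saddle-point approximation is not needed for this conclusion. Keep $\lambda^{ab}$ as a
massive field, and add any number of terms of higher order in $\tau$. The source then enters
only through the $v^2$ in \eq{Schw} and its conjugate. Equation~\rf{Kubo} gives $K=0$ to all
loops.

There remain the terms of order $\tau^0$ that are nonlinear in the fluctuation of
$\lambda^{ab}$. They are nonlocal because $X$ is massless, and they are included by keeping $X$
among the light fields. The action~\rf{NG} is local and has no $A_a$ at all. The only new
two-derivative term in~\rf{Seff} is $u_4(\phi)(\p_aX)^2$, and $u_4$ is constant for the same
reason as $u_3$. So again $K=0$. This last step is Polyakov's argument~\cite{Pol87} for the
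equivalence of the two strings. The higher-derivative terms were proposed as a way around it,
and \eq{anom} shows that they do not provide one.

In $d=4$ we thus have $\kappa=7/2<4$ and $c=22$. The index~\rf{gamma} is complex, and the
$(4,3)$ minimal model does not arise.

\section{Discussion}

Higher-derivative terms can shift the KPZ barrier only if they break M\"obius invariance of the
flat-space action. Those that preserve it leave KPZ-DDK exact, and the Nambu-Goto string is of
this kind. For the four-derivative terms that break it, the shift is real, but it depends on
the action at the scale of the cutoff.

Three limitations should be stated. The function $W$ in \eq{KW} is known only at its leading
order; \eq{K4} determines the higher orders, but I have no closed form for them. For $\nu\neq0$
the precise position of the barrier, $\kappa=4$, lies at strong coupling and is not computed.
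Finally, the result for the Nambu-Goto string concerns the phase in which $\lambda^{ab}$ is
massive. A consistent string in $d=4$ would need a different phase, about which nothing is
claimed here.

\appendix

\section{List of formulas for the two-loop integrals\label{appA}}

Let $u=1+x$, $\ell=\log u$ and $x=2\cosh\theta-2$. As $\eta\to0$, the bubbles with two, one and
no massless lines are
\be
B_{00}=\frac2x(L+\log x),\qquad B_{01}=\frac{L+2\ell}u,\qquad
B=\frac\theta{\sinh\theta}=1-\frac x6+\ldots
\ee
A factor in the numerator that cancels a propagator leaves a tadpole. For a symmetric polynomial
$P(x_2,x_3)$ we therefore have
\be
\{PD_2D_3\}=P(0,0)B_{00}-2P(0,-1)B_{01}+P(-1,-1)B+\hbox{polynomial in }x .
\label{red}
\ee
At these three points $(e_2,Q)$ equals $(0,x^2)$, $(-x,u^2)$ and $(1-2x,\,x(x+4))$.

The polynomials are fixed by the behavior at large $x$. By symmetry we can take $x_2<x_3$, where
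$x_3\geq x/4$ and $|Q|\leq4xx_2$, so that $U=-x_3\,[x+{\cal O}(x_2)]$. Integrating over $p_2$,
we get
\be
\{U^2D_2D_3\}=2Lx^2+{\cal O}(x\log x),\qquad \{UD_2D_3\}=-2L+o(1).
\ee
The expansion $\theta=\log x+2/x-3/x^2+\ldots$ shows that the explicit terms in~\rf{red} already
have this behavior, apart from polynomial terms proportional to $L$. With the conditions (i)
and (ii) we obtain
\begin{align}
\Pi&=L\Big(\frac{x^2}u-\frac{x^2}2\Big)+\Pi_0+\frac G2\,\Pi_1+\frac{G^2}4\,\Pi_2,\\
\Pi_0&=\frac{2x^2}u\,\ell-\frac12(1-2x)^2B+\frac12-\frac{25}{12}x,\nonumber\\
\Pi_1&=-4xu\,\ell+(2x-1)\,x(x+4)B+4x,\nonumber\\
\Pi_2&=-x^3\log x+2u^3\ell-\frac12x^2(x+4)^2B-2x,\nonumber
\end{align}
and
\begin{align}
-\{UD_2D_3\}&=\frac{2xL}u+Y_0+\frac G2\,Y_1,\qquad Y_0=\frac{4x}u\,\ell+(1-2x)B,\\
Y_1&=\{QD_2D_3\}=2x\log x-4u\,\ell+x(x+4)B .\nonumber
\end{align}

The integrals over $x$ follow by partial fractions from the primitives
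\begin{gather}
\int\! B\,\d x=\theta^2,\qquad \int\! xB\,\d x=x(x+4)B-2x-2\theta^2,\qquad
\int\!\frac Bx\,\d x=\log x-\theta\coth\frac\theta2,\nonumber\\
\int\Big(\frac3{u^2}-\frac1u\Big)B\,\d x=\frac{x(x+4)}uB-2\ell .
\end{gather}
Let $[\,\cdot\,]$ denote the integral from $0$ to $x_{\max}\to\infty$ with the terms that grow
as powers of $x_{\max}$ or $\log x_{\max}$ dropped. These terms cancel in \eq{five} below. Then
\begin{gather}
[1]=[1/u]=[\log x]=[\log x/u^2]=[\ell/u]=[B]=0,\qquad [1/u^2]=[\ell]=[\ell/u^2]=1,\nonumber\\
[\ell/u^3]=\frac14,\qquad [\ell/x]=-[\log x/u]=\frac{\pi^2}6,\qquad [xB]=4,\nonumber\\
[B/u]=\int_0^\infty\!\frac{\theta\,\d\theta}{\cosh\theta-\frac12}=I,\qquad [B/u^2]=\frac I3,\qquad
\Big[\frac{B-1}{xu^2}\Big]=3-\frac43I .
\end{gather}
The series~\rf{w} for $I$ follows by expanding the integrand in $\e^{-\theta}$. The five
integrals needed in the text are
\be
\Big[\frac{\Pi_0}{xu^2}\Big]=-\frac{25}{12},\quad
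\Big[\frac{\Pi_1}{xu^2}\Big]=4,\quad
\Big[\frac{\Pi_2}{xu^2}\Big]=-2,\quad
\Big[\frac{Y_0}u\Big]=3I-4,\quad
\Big[\frac{Y_1}u\Big]=\frac{\pi^2}3-3I .
\label{five}
\ee

\section{Two checks\label{appB}}

\subsection{Two loops in other variables}

The quantity $\cX$ does not depend on $H$, so we may check it at $G=1$, $H=1/4$. In terms of
$\psi$ defined by $\e^{-\vp/2}=1-\psi/2$,
\be
\hbar\cS=\frac12\int\left[(\Box\psi)^2+\frac{(\p_a\psi)^2}{(1-\psi/2)^2}\right],\qquad
\e^{-\vp}(\p_a\vp)^2=(\p_a\psi)^2 .
\ee
The cubic vertex is now $e_1/2$, and the self-energy $\Pi_\psi$ is $-\frac18\{e_1^2D_2D_3\}$
plus a linear function of $x$. Since $\vp=\psi+\psi^2/4+\psi^3/12+\ldots$, the one-loop
correction to $\LA\vp\vp\RA$ is proportional to
\be
-\Pi_\psi D^2-\tfrac14D\{e_1D_2D_3\}+\tfrac18\{D_2D_3\}+\tfrac12LD .
\ee
It must have no pole at $x=0$. This requires $\Pi_\psi/x\to\frac12-\frac14(L+\log x)$, so
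\be
\Pi_\psi=L\Big(\frac{x^2}u-\frac x4\Big)-\frac x4\log x+\frac{(1-x)^2}{2u}\,\ell
-\frac{(x-2)^2}8B+\frac12-\frac7{12}x .
\ee
With $\LA\psi\RA=0$ we have $\LA\vp\RA=\hbar L/16\pi$. The covariant cutoff
$\Lambda^2\e^\vp$ in the one-loop term then adds $L/4$ to $\cX$. Hence
\be
\cX=\frac L4-\Big[\frac{\Pi_\psi}{xu^2}\Big]=\frac{31}{12}-\frac34I-\frac{\pi^2}{12},
\ee
in agreement with \eq{X} at $G=1$.

\subsection{The logarithm in the energy-momentum tensor}

For $H=0$ the tensor $-4b_0^2T_{zz}$ of Ref.~\cite{Mak23} has the linear term $-2\p^2\vp$, whose
renormalization defines $q/b^2$. Let $\ell_\Lambda=\log\eps\Lambda^2$, so that
$\eps\LA(\p_a\vp)^2\RA=-\eps\LA\vp\Box\vp\RA=2b_0^2\ell_\Lambda$. In units of
$2Gb_0^2\ell_\Lambda\,\p^2\vp$, the $G$-dependent logarithms are
\begin{center}
\begin{tabular}{lcc}
\hline
term & tadpole & \quad bubble\quad \\
\hline
$-2\eps\,\p\vp\,\p\Delta\vp$ & $0$ & $-1$\\
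$-G\eps\,(\p\vp)^2\Delta\vp$ & $0$ & $0$\\
$4G\eps\,\p\vp\,\p(\e^{-\vp}\p\vp\bp\vp)$ & $1$ & $0$\\
$G\eps\,\p(\p\vp\Delta\vp)$ & $1$ & $0$\\
$-4G\eps\,\p^2(\e^{-\vp}\p\vp\bp\vp)$ & $1$ & $-1$\\
$G\eps\,\bp^{-1}\p^2(\bp\vp\Delta\vp)$ & $1$ & $0$\\
\hline
\end{tabular}
\end{center}
The first bubble comes from the vertex $2G(p\times k)^2$. With $\eps=1$, its traceless part adds
$8Gk_{\bar z}^2\p^2\vp+{\rm c.c.}$ to the inverse propagator $k^4$. This gives
\be
-8\pi b_0^2\int\!\frac{\d^2k}{(2\pi)^2}\,\frac{2k_z^2k^2\cdot8Gk_{\bar z}^2}{k^8}\,\p^2\vp
=-2Gb_0^2\ell_\Lambda\,\p^2\vp .
\ee
The second bubble follows from $\LA(\p_a\vp)^2\RA\propto\e^{\vp}$ in a constant background.
The bubbles of the fourth and sixth terms are of higher order in the external momentum, because
$2\p\vp\,\p\bp\vp=\bp(\p\vp)^2$, and likewise for the conjugate.

The entries sum to 2. The linear term is thus multiplied by $1-2Gb_0^2\ell_\Lambda$, and $q/b^2$
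acquires $-2G\ell_\Lambda$. This equals the logarithm in $1/b^2$, so it does not cancel in
$q^2/b^2$.

\begin{thebibliography}{99}

\bibitem{KPZ} V.G.~Knizhnik, A.M.~Polyakov and A.B.~Zamolodchikov,
Mod.\ Phys.\ Lett.\ A {\bf 3} (1988) 819.

\bibitem{Dav88} F.~David, Mod.\ Phys.\ Lett.\ A {\bf 3} (1988) 1651.

\bibitem{DK89} J.~Distler and H.~Kawai, Nucl.\ Phys.\ B {\bf 321} (1989) 509.

\bibitem{Mak21} Y.~Makeenko,
{\it Private life of the Liouville field that causes new anomalies in the Nambu-Goto string},
Nucl.\ Phys.\ B {\bf 967} (2021) 115398 [arXiv:2102.04753].

\bibitem{Mak22} Y.~Makeenko,
{\it Opus on conformal symmetry of the Nambu-Goto versus Polyakov strings},
Int.\ J.\ Mod.\ Phys.\ A {\bf 38} (2023) 2350010 [arXiv:2204.10205].

\bibitem{Mak22c} Y.~Makeenko,
{\it Notes on higher-derivative conformal theory with nonprimary energy-momentum tensor that
applies to the Nambu-Goto string}, JHEP {\bf 01} (2023) 110 [arXiv:2212.02241].

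\bibitem{Mak23} Y.~Makeenko,
{\it Exact solution of higher-derivative conformal theory and minimal models},
Phys.\ Lett.\ B {\bf 845} (2023) 138170 [arXiv:2308.05030].

\bibitem{Mak24} Y.~Makeenko,
{\it Nambu-Goto string as a higher-derivative Liouville theory},
Phys.\ Rev.\ D {\bf 110} (2024) L081903 [arXiv:2407.01136].

\bibitem{Mak26} Y.~Makeenko,
{\it ``Massive'' conformal field theories and application to Nambu-Goto string},
arXiv:2610.28888.

\bibitem{Mak23b} Y.~Makeenko,
{\it Singular products and universality in higher-derivative conformal theory},
JHEP {\bf 09} (2023) 086 [arXiv:2307.06295].

\bibitem{IOSW} A.~Iorio, L.~O'Raifeartaigh, I.~Sachs and C.~Wiesendanger,
{\it Weyl-gauging and conformal invariance},
Nucl.\ Phys.\ B {\bf 495} (1997) 433 [hep-th/9607110].

\bibitem{Sla77} A.A.~Slavnov, Theor.\ Math.\ Phys.\ {\bf 33} (1977) 977.

\bibitem{ST11} A.~Schwimmer and S.~Theisen, Nucl.\ Phys.\ B {\bf 847} (2011) 590.

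\bibitem{Kom11} Z.~Komargodski, JHEP {\bf 07} (2012) 069.

\bibitem{Nak11} Y.~Nakayama, {\it On $\epsilon$-conjecture in a-theorem}, arXiv:1110.2586.

\bibitem{FBJ} M.E.~Fisher, M.N.~Barber and D.~Jasnow, Phys.\ Rev.\ A {\bf 8} (1973) 1111.

\bibitem{DGP87} F.~David, E.~Guitter and L.~Peliti, J.\ Physique {\bf 48} (1987) 2059.

\bibitem{GK90} E.~Guitter and M.~Kardar, Europhys.\ Lett.\ {\bf 13} (1990) 441.

\bibitem{Vas03} D.V.~Vassilevich, Phys.\ Rept.\ {\bf 388} (2003) 279.

\bibitem{Pol87} A.M.~Polyakov, {\it Gauge fields and strings}, Harwood (1987).

\end{thebibliography}

\end{document}
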